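\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}
\newcommand{\tw}{\operatorname{tw}}

\title{The Width of Planarizations of $K_{3,n}$,\\ Without Counting Crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Eppstein proved that every planarization of $K_{3,n}$ has treewidth $\Omega(n)$. We give a short proof of this theorem that uses only the definition of treewidth and the fact that planar graphs have no $K_{3,3}$ minor. It needs no estimate of the number of crossings. The bound that it gives, $n/4-1$, is optimal up to an additive constant.
\end{abstract}

\section{Introduction}

A drawing of a graph $G$ in the plane becomes a planar graph, called a \emph{planarization} of $G$, when a new vertex is placed at each of its crossings. As usual, a drawing has finitely many crossings, no edge passes through a vertex, and no crossing lies on more than two edges. We make no other assumption. In particular, two edges may cross many times, and may cross even when they share an endpoint.

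Jansen asked whether $K_{3,n}$, whose pathwidth is at most three, has a planarization of bounded pathwidth. Eppstein~\cite{Epp17} showed that it does not: all of its planarizations have treewidth $\Omega(n)$. His proof has two parts. First, an induction adapted from Zarankiewicz~\cite{Zar54} and Kleitman~\cite{Kle70} shows that at least $\lfloor n/2\rfloor\lfloor (n-1)/2\rfloor$ pairs of edges cross. Thus the \emph{crossing graph} of the drawing, which has a vertex for each edge and an edge for each crossing pair, is dense. Second, a separator lemma and an averaging lemma are applied in several rounds, to show that a narrow tree-decomposition would produce a subgraph of the crossing graph with density above one. The journal version~\cite{Epp18} also derives high width from many crossing pairs, in the more general setting of arrangements of curves.

The shortest earlier proof that we know is implicit in the work of Hickingbotham, Illingworth, Mohar, and Wood~\cite[Sections 3.1 and 4]{HIMW24}. By replacing each crossing in a tree-decomposition with its two edges, they show that the crossing graph $X$ and the planarization $D$ of any drawing satisfy $\tw(X)\le 2\tw(D)+1$, where $\tw$ denotes treewidth. They also remark that, for $K_{3,n}$, the average degree of $X$ is linear in $n$. A simple graph of treewidth $t$ has at most $t$ edges per vertex, so their inequality and the count of crossing pairs together give $\tw(D)\ge n/24-O(1)$. This shortens the second part of Eppstein's proof, but it still depends on the first.

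\subsection{Width parameters}

We work directly with two parameters. For the others, which appear only in Corollary~\ref{cor:others}, see~\cite{Epp17}.

\begin{description}
\item[Treewidth.] A tree-decomposition of a graph is a tree whose nodes carry sets of vertices, called \emph{bags}, such that the bags containing any one vertex form a nonempty subtree, and any two adjacent vertices share a bag. The treewidth is the least $w$ for which there is a tree-decomposition with at most $w+1$ vertices in each bag.
\item[Pathwidth.] This is defined in the same way, with the tree required to be a path.
\end{description}

\subsection{New results}

We prove that every planarization of $K_{3,n}$ has treewidth at least $n/4-1$, by an argument that needs neither part of the earlier proof. We treat the three edges at each of the $n$ vertices on the large side as a single object, a tripod. No three tripods are pairwise disjoint, so in any tree-decomposition some two bags together meet all of them. A vertex lies in at most two tripods, so one of these two bags has at least $n/4$ vertices.

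Both ingredients are classical, and we prove both in full. That two of any three tripods must cross is the base case of Zarankiewicz's induction~\cite{Zar54}. The two bags are found by the standard greedy method for packing and covering subtrees of a tree; see Gy\'arf\'as and Lehel~\cite{GyaLeh70}, Gavril~\cite{Gav72}, and, for tree-decompositions, Robertson and Seymour~\cite{RS5}. Our contribution is to apply this method directly to the tripods. Doing so also gives the right constant: we show separately that the usual drawing of $K_{3,n}$ has a planarization of pathwidth at most $\lceil n/4\rceil+4$.

\section{Treewidth and related parameters}

Let $K_{3,n}$ have vertices $a,b,c$ on one side and $v_1,\dots,v_n$ on the other, and let $D$ be any of its planarizations. The \emph{tripod} of $v_i$ is the set of vertices of $D$ consisting of $v_i$ and all crossings on the edges $v_ia$, $v_ib$, and $v_ic$. It induces a connected subgraph of $D$. It contains none of $a,b,c$, but contains a neighbor of each of them. Because a crossing lies on at most two edges, each vertex of $D$ belongs to at most two tripods.

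\begin{lemma}
\label{lem:three}
No three tripods are pairwise disjoint.
\end{lemma}

\begin{proof}
Contracting each of three disjoint tripods to a vertex would give three common neighbors of $a$, $b$, and $c$, and hence a $K_{3,3}$ minor of the planar graph~$D$.
\end{proof}

Fix a tree-decomposition of $D$ of minimum width, and root it arbitrarily. The bags that meet a given tripod form a subtree, because the tripod is connected and the subtrees of adjacent vertices overlap. Call the bag of this subtree nearest to the root the \emph{top} of the tripod. The \emph{depth} of a bag is its distance from the root.

\begin{lemma}
\label{lem:top}
If tripods $Y$ and $Z$ intersect, and the top of $Y$ is at least as deep as the top of $Z$, then $Z$ meets the top of $Y$.
\end{lemma}

\begin{proof}
Walk towards the root from a bag containing a vertex of $Y\cap Z$. The walk visits both tops, and it reaches the top of $Y$ no later than the top of $Z$. Every bag of the walk, up to and including the top of $Z$, meets $Z$.
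\end{proof}

\begin{theorem}
\label{thm:lower}
If $D$ is a planarization of $K_{3,n}$, then $\tw(D)\ge n/4-1$.
\end{theorem}

\begin{proof}
Let $w=\tw(D)$, so that each bag meets at most $2(w+1)$ tripods, and suppose that $n>4(w+1)$. Choose a tripod $Y$ whose top is deepest, and discard all tripods that meet this top, including $Y$. Among the remaining tripods choose one, $Y'$, whose top is deepest, and again discard all tripods that meet this top. At most $4(w+1)$ tripods have been discarded, so some tripod $Y''$ remains. By Lemma~\ref{lem:top}, each of $Y$ and $Y'$ is disjoint from all tripods that survive the step in which it is chosen. Thus $Y$, $Y'$, and $Y''$ are pairwise disjoint, contradicting Lemma~\ref{lem:three}.
\end{proof}

This completes the proof of Eppstein's theorem. As in~\cite{Epp17}, known inequalities extend it to the other width parameters considered there that are bounded on $K_{3,n}$.

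\begin{corollary}
\label{cor:others}
The pathwidth, tree-depth, branchwidth, and clique-width of any planarization of $K_{3,n}$ are all $\Omega(n)$.
\end{corollary}

\begin{proof}
Pathwidth and tree-depth are at least treewidth~\cite{NesOss12}. A graph of branchwidth $\beta$ has treewidth at most $\max(1,3\beta/2-1)$~\cite{RS10}. A graph of clique-width $k$ with no $K_{t,t}$ subgraph ($t\ge2$) has treewidth at most $3k(t-1)-1$~\cite{GurWan00}, and for a planar graph we may take $t=3$. In each case, apply Theorem~\ref{thm:lower}.
\end{proof}

\section{Pathwidth}

To see that Theorem~\ref{thm:lower} is tight up to an additive constant, even for pathwidth, we use Zarankiewicz's drawing~\cite{Zar54}.

\begin{theorem}
\label{thm:upper}
$K_{3,n}$ has a planarization of pathwidth at most $\lceil n/4\rceil+4$.
\end{theorem}

\begin{proof}
Let $h=\lceil n/4\rceil$. Put $a$, $b$, and $c$ at $(0,1)$, $(0,2)$, and $(0,-1)$. Put the other vertices at $(i,0)$ for $1\le i\le\lceil n/2\rceil$ and at $(-i,0)$ for $1\le i\le\lfloor n/2\rfloor$, and draw all edges straight. The edges at $c$ have no crossings. Deleting $a,b,c$ from the planarization leaves a left half and a right half, with no edges between them.

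In the right half, the segment from $b$ to $(i,0)$ meets the segment from $a$ to $(j,0)$ exactly when $i\le j$. Call their common point $p_{i,j}$; it is a crossing if $i<j$, and the vertex $(i,0)$ if $i=j$. These points are all of the vertices of the right half, and their indices satisfy $1\le i\le j\le 2h$. Each segment passes through its points in order of index, so each edge of the right half has the form $p_{i,j}p_{i+1,j}$ or $p_{i,j}p_{i,j+1}$. Give $p_{i,j}$ the label
\[
(h+1)i+hj=(2h+1)i+h(j-i).
\]
Since $h$ is coprime to $2h+1$ and $0\le j-i<2h$, the label determines $j-i$, and then $i$. So the labels are distinct, and those of adjacent vertices differ by at most $h+1$. Sliding a window of $h+2$ consecutive integers along the labels therefore gives a path-decomposition of the right half, with at most $h+2$ vertices per bag.

Decompose the left half in the same way, join the two paths end to end, and add $a,b,c$ to every bag. The result is a path-decomposition of the planarization with at most $h+5$ vertices per bag.
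\end{proof}

Hence the minimum treewidth and the minimum pathwidth of a planarization of $K_{3,n}$ both lie between $\lceil n/4\rceil-1$ and $\lceil n/4\rceil+4$.

\end{document}
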